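# On a non-linear Hasse principle for Mordell–Weil groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Hasse principle for points of a subvariety that lie in a given subgroup of a Mordell–Weil group. It applies to subgroups of small positive rank and to curves, or other subvarieties of small dimension, in a high power of an abelian variety over a number field. We obtain cases of the adelic Mordell–Lang conjecture, and of the Brauer–Manin conjecture for curves, that need no quotient of rank zero.

## 1. Introduction

Let $A$ be an abelian variety of dimension $g$ over a number field $F$, and let $\Lambda\subset A(F)$ be a subgroup. For a prime $v$ of $\mathcal O_F$, write $\Lambda_v$ for the closure of $\Lambda$ in $A(F_v)$. Put $\mathcal R=\operatorname{End}_{\bar F}(A)$. For an irreducible subvariety $Y$ of an abelian variety, let $\langle Y\rangle$ be the abelian subvariety generated by $Y-Y$.

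Gajda asked whether local information decides if a *given* point belongs to $\Lambda$. One can also leave the point unknown and require only that it satisfy given equations. The question then is whether an adelic point of a subvariety that is a limit of points of $\Lambda$ must be global. This is essentially Stoll's adelic Mordell–Lang question [St, Question 3.12].

Fix integers $k,r\ge1$ and put $\kappa=(k+1)(r+1)-1$. Assume throughout that $g>\kappa$, and let $n_0$ be the least positive integer with
$$\frac1g+\frac2{n_0}<\frac1\kappa. \tag{$*$}$$
Our main result is the following.

**Theorem 1.1.** *Let $\Lambda$ have rank at most $r$, and let $X\subset A^n$ be a closed $F$-subvariety of dimension at most $k$. Assume one of the following.*

*(a) $k=1$, $n\ge n_0$, and $X$ is a geometrically irreducible curve contained in no proper algebraic subgroup of $A^n$.*

*(b) $A$ is geometrically simple, $\mathcal R$ is defined over $F$ and preserves $\Lambda$, and $\dim\langle C\rangle>k(n_0-1)g$ for every irreducible curve $C\subset X_{\bar F}$.*

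*Let $\Sigma$ be a set of primes of density $1$, and let $(P_v)\in\prod_{v\in\Sigma}X(F_v)$. The following conditions are equivalent:*

1. *There is $P\in X(F)\cap\Lambda^n$ with $P_v=P$ for all $v\in\Sigma$.*
2. *$(P_v)$ lies in the closure of $\Lambda^n$ in $\prod_{v\in\Sigma}A^n(F_v)$.*

For curves and $r=1$, the theorem covers every $A$ with $g\ge4$. One has $n_0\le25$, and $n_0=7$ when $g\ge22$. We deduce Theorem 1.1 from a statement about one prime at a time.

**Theorem 1.2.** *Under (a) or (b), there is a finite $F$-subscheme $Z\subset X$ such that $X(F_v)\cap\Lambda_v^n\subset Z(F_v)$ for every prime $v$.*

So all the $v$-adic points left by Chabauty's method are algebraic, and they come from one finite set independent of $v$.

For the multiplicative group, the analogous problem is Skolem's conjecture on exponential congruences. Bartolome, Bilu and Luca [BBL] proved it for power sums whose roots generate a group of rank one. For abelian varieties, Banaszak [Ba] answered Gajda's question for points independent over the endomorphism ring. Jossen [Jo] answered it for geometrically simple $A$, and Jossen and Perucca [JP] gave a counterexample in general.

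For a curve in its Jacobian, the non-linear question is the Brauer–Manin conjecture of Scharaschkin, Poonen and Stoll, provided the Tate–Shafarevich group is finite; see [Po], [St]. Stoll treated finite subschemes, and curves that map non-trivially to an abelian variety of rank zero with finite Tate–Shafarevich group. Much more is known over function fields [PV], [CV]. Over number fields, I know of no published case of positive dimension and positive rank that does not reduce to these results or to cosets.

Theorem 1.1 gives such cases over every number field, and Corollary 2.7 gives the corresponding cases of the Brauer–Manin conjecture. In case (a), the finiteness of $X\cap\Lambda^n$ is classical, by the methods of Chabauty and of Dem'janenko and Manin. What is new is the local-global statement and Theorem 1.2. The conjecture for arbitrary curves is not proved here; see Section 3.

The proof uses Schneider's transcendence method, with an auxiliary function in the style of Waldschmidt [Wa1]. Complex results of this kind appear in [Wa2] and, in transcendence degree one, in [RW]. The use of an effective Nullstellensatz in such arguments goes back to Brownawell [Br]. Classical results on large transcendence degree assume a measure of linear independence. We use the theorems of Habegger and Pila [HP] on unlikely intersections instead, and this also makes $Z$ independent of $v$. The final step is Kummer theory and follows Stoll's treatment of finite subschemes.

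## 2. Proof of Theorem 1.1

Embed $A$ in $\mathbb P^N$ over $F$ by a symmetric very ample line bundle, with projectively normal image and origin $(1:0:\dots:0)$. Put $t_i=T_i/T_0$, and order the coordinates so that $t_1,\dots,t_g$ are algebraically independent on $A$.

A *$p$-adic point* of a variety over $\bar F$ means a $\bar{\mathbb Q}_p$-point relative to some embedding $\iota:\bar F\to\bar{\mathbb Q}_p$. The $p$-adic logarithm is defined on all of $A(\bar{\mathbb Q}_p)$. We normalize $|p|_p=1/p$.

**Lemma 2.1** ([Ph, Théorème 2.1]). *There is $c_0\ge1$, depending only on the embedding of $A$, with the following property. Let $\Omega\subset A(\bar F)$ be finite and contain $0$. Suppose that a form of degree $D\ge1$, not identically zero on $A$, vanishes at all sums of $g$ elements of $\Omega$. Then there is an abelian subvariety $B\ne A_{\bar F}$ with*
$$\#\big((\Omega+B)/B\big)\le c_0D^{\dim A/B}.$$

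**Lemma 2.2.** *Let $V$ be an irreducible closed $\mathbb Q$-subvariety of affine space, of dimension $d$, and let $x\in V(\bar{\mathbb Q}_p)$. There is $C>0$ such that the following holds for all $\Delta\ge2$. If a finite family of integer polynomials of degree and logarithmic height at most $\Delta$ has no common zero on $V(\bar{\mathbb Q})$, then some member $Q$ satisfies*
$$|Q(x)|_p\ge\exp(-C\Delta^{d+1}).$$

*Proof.* We first choose integer combinations $f_1,\dots,f_s$ of the family, with $s\le d+1$, having no common zero on $V$. Suppose that $f_1,\dots,f_i$ have been chosen and cut out a nonempty subset of $V$ of dimension at most $d-i$. By Bézout's inequality this subset has $\nu\le\Delta^i\deg V$ geometric components.

For each component, pick a member of the family that does not vanish identically on it. A product of $\nu$ nonzero linear forms cannot vanish on a grid of side $\nu+1$. So some combination $f_{i+1}$ of the chosen members, with coefficients in $\{0,\dots,\nu\}$, vanishes identically on no component. The resulting $f_i$ have degrees $d_i\le\Delta$ and logarithmic heights $h_i=O(\Delta)$. Also $|f_i(x)|_p\le\max_Q|Q(x)|_p$.

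If some $f_i$ is constant, the lemma follows at once. Otherwise we use the arithmetic Nullstellensatz [DKS, Theorem 0.1]. It gives a nonzero integer $\alpha$ and integer polynomials $g_i$ with $\alpha=\sum g_if_i$ on $V$ and
$$\deg(g_if_i)\le\deg V\prod_jd_j,\qquad \log|\alpha|\le C_V\Big(\prod_jd_j\Big)\Big(1+\sum_j\frac{h_j}{d_j}\Big).$$
Both bounds are $O(\Delta^{d+1})$. Hence
$$|\alpha|^{-1}\le|\alpha|_p\le\exp\big(O(\Delta^{d+1})\big)\max_i|f_i(x)|_p.\qquad\square$$

Let $Y$ be an irreducible closed subvariety of dimension $d$ of an abelian variety $G$ over $\bar F$. Denote by $Y^{\rm unl}$ the Zariski closure of the set of points of $Y(\bar F)$ that lie in an algebraic subgroup of codimension greater than $d$.

An irreducible closed subvariety $Y_1\subset Y$ is *geodesic-optimal* if every irreducible closed $Y_2$ with $Y_1\subsetneq Y_2\subset Y$ satisfies
$$\dim\langle Y_2\rangle-\dim Y_2>\dim\langle Y_1\rangle-\dim Y_1.$$

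**Lemma 2.3** ([HP, Theorem 1.1, Theorem 9.15, Proposition 6.1], building on work of Rémond).

*(i) If $Y$ is a curve contained in no proper algebraic subgroup of $G$, then $Y^{\rm unl}$ is finite.*

*(ii) If the image of $Y$ in $G/B$ has dimension $\min(d,\dim G/B)$ for every abelian subvariety $B$, then $Y^{\rm unl}\neq Y$.*

*(iii) As $Y_1$ runs over the geodesic-optimal subvarieties of $Y$, only finitely many abelian subvarieties $\langle Y_1\rangle$ occur.*

The next proposition is the main step.

**Proposition 2.4.** *Let $n\ge n_0$, and let $Y\subset A^n_{\bar F}$ be irreducible and closed, of dimension $d$ with $1\le d\le k$. Let $x=(x_1,\dots,x_n)$ be a $p$-adic point of $Y$. If $\log x_1,\dots,\log x_n$ span a $\bar{\mathbb Q}_p$-space of dimension at most $r$, then $x$ lies on $Y^{\rm unl}$.*

*Proof.* Suppose not. Enlarge $F$ so that $Y$ and $Y^{\rm unl}$ are defined over it. Let $E/\mathbb Q_p$ be a finite extension containing $\iota(F)$ over which $x$ is defined.

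Choose an affine open $F$-subvariety $U\subset Y\setminus Y^{\rm unl}$ containing $x$. Take it small enough that each projection $U\to A$ is given by $N+1$ regular functions without a common zero. Choose generators of the $\mathbb Q$-algebra $\mathcal O(U)$ that include these functions and a primitive element $\omega$ of $F$. They identify $U$ with an irreducible affine $\mathbb Q$-variety $V$ of dimension $d$, and $x$ with a point of $V(E)$.

Choose $w_1,\dots,w_r$ spanning the $E$-span of the $\log x_i$. After scaling them by a power of $p$, the functions
$$\theta_j(z)=t_j\big(\exp(z_1w_1+\dots+z_rw_r)\big),\qquad 1\le j\le N,$$
are convergent power series on $\mathcal O_E^r$ with coefficients in $\mathcal O_E$. Since $A(E)$ is compact, there is $M\ge1$ such that each $Mx_i$ lies in $\exp(\sum_l p\mathcal O_Ew_l)$. Thus for every $s\in\mathbb Z^n$,
$$M\sum_i s_ix_i=\big(1:\theta_1(z_s):\dots:\theta_N(z_s)\big)\quad\text{for some }z_s\in p\mathcal O_E^r.$$

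By $(*)$ we can choose real numbers $\delta$ and $u$ with
$$1+\frac{2g}n<\delta<\frac g\kappa,\qquad (k+1)\delta<u<\frac{g+\delta}{r+1}.$$
The second interval is nonempty because $\kappa\delta<g$. For a large integer $D$ put
$$S=\lceil(c_0D)^{g/n}\rceil,\qquad\Delta=D^\delta,\qquad H=\lceil D^u\rceil.$$
Constants $C$ below do not depend on $D$. The *size* of a nonzero integer polynomial is its degree plus the logarithm of the sum of the absolute values of its coefficients.

**Step 1. Formulas for linear combinations.** Let $s\in\{0,\dots,gS\}^n$. We construct a finite family $\mathcal F_s$ of $(N+1)$-tuples of integer polynomials on $V$, of size at most $CS^2(\log S)^C$, with this property. At every point $\xi$ of $U$, each tuple either vanishes or gives homogeneous coordinates of $M\sum s_i\xi_i$, and at least one tuple does not vanish.

We have $[2]^*\mathcal O(1)\simeq\mathcal O(4)$, and the embedding is projectively normal. So duplication is given by quartic forms with no common zero on $A$. Addition is given by a finite complete system of bihomogeneous addition laws. At each pair of points, each law either vanishes or represents the sum, and some law does not vanish. Scale all these forms to have coefficients in $\mathbb Z[\omega]$.

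Duplication changes size $\sigma$ to at most $4\sigma+C$. Hence $2^j\xi_i$ is represented by a tuple of size at most $C4^j$. Binary expansion writes $M\sum s_i\xi_i$ as a sum of $O(\log S)$ such terms, each with $2^j\le MgS$.

Add the terms along a binary tree of depth $O(\log\log S)$, allowing every addition law at every vertex. Each level multiplies the size by at most a constant. This gives $\mathcal F_s$. For $s=0$, use the tuple $(1,0,\dots,0)$.

**Step 2. The auxiliary polynomial.** Consider the polynomials in $g$ variables of degree at most $D$ with integer coefficients in $[0,e^\Delta]$. There are at least $\exp(\Delta D^g/g!)$ of them. Substitute $\theta_1,\dots,\theta_g$, and record the Taylor coefficients of total degree less than $H$ modulo $p^H$. There are at most $p^{[E:\mathbb Q_p]H^{r+1}}$ possible records.

Since $u(r+1)<g+\delta$, two polynomials have the same record when $D$ is large. Their difference $\Phi$ is nonzero and satisfies
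$$|\Phi(\theta_1(z),\dots,\theta_g(z))|_p\le p^{-H}\qquad\text{for all }z\in p\mathcal O_E^r.$$
Its homogenization $\Phi^h$, of degree $D$, is not identically zero on $A$.

Let $\mathcal Q$ be the family of polynomials $\Phi^h(\tau)$, where $\tau\in\mathcal F_s$ and $s\in\{0,\dots,gS\}^n$. Since $\delta>1+2g/n$, we have $DS^2(\log S)^C=o(\Delta)$. So the members of $\mathcal Q$ have size at most $2\Delta$ for large $D$.

At $x$, a tuple $\tau\in\mathcal F_s$ equals $\tau_0(x)\cdot(1,\theta_1(z_s),\dots,\theta_N(z_s))$, and $|\tau_0(x)|_p^D\le e^{C\Delta}$. Therefore
$$|Q(x)|_p\le e^{C\Delta}p^{-H}\qquad\text{for every }Q\in\mathcal Q. \tag{$**$}$$

**Step 3. The family $\mathcal Q$ has no common zero on $V(\bar{\mathbb Q})$.** Suppose it has one. After Galois conjugation, it is a point $\xi\in U(\bar F)$. Put
$$\Omega=\Big\{M\sum s_i\xi_i:0\le s_i\le S\Big\}.$$
Then $\Phi^h$ vanishes at all sums of $g$ elements of $\Omega$. Let $B$ be given by Lemma 2.1, and put $c=\dim A/B\ge1$.

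Let $t$ be the rank of the lattice $\{s\in\mathbb Z^n:\sum s_i\xi_i\in B\}$. A basis of this lattice defines a surjection $A^n\to(A/B)^t$ whose kernel contains $\xi$ and has codimension $tc$. Since $\xi\notin Y^{\rm unl}$, we get $tc\le d\le k$.

We claim that $n-t\ge nc/g$. If $c=g$, then $t=0$ because $g>k$. If $c<g$, then
$$\frac{nc(g-c)}g\ge\frac n2>\kappa>tc,$$
which again gives the claim.

Some $n-t$ of the $\xi_i$ are $\mathbb Z$-linearly independent modulo $B$. Hence
$$\#\big((\Omega+B)/B\big)\ge(S+1)^{nc/g}>(c_0D)^c\ge c_0D^c.$$
This contradicts Lemma 2.1.

**Step 4. Conclusion.** Lemma 2.2 and $(**)$ give $H\le C\Delta^{k+1}$. This fails for large $D$, because $u>(k+1)\delta$. $\square$

Call a $p$-adic point $x$ of $A^n$ a *$\Lambda$-point* if every $\log x_i$ lies in the $\bar{\mathbb Q}_p$-span of $\log\iota(\Lambda)$. This span has dimension at most $r$. For a closed subset $Y\subset A^n_{\bar F}$, let $Y_\Lambda$ be the smallest closed subset containing all the $\Lambda$-points of $Y$, for all $p$ and all $\iota$. The following facts are immediate.

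- If $X$ is defined over $F$, then so is $X_\Lambda$, and $X(F_v)\cap\Lambda_v^n\subset X_\Lambda(F_v)$ for every $v$.
- Each irreducible component $Y$ of $X_\Lambda$ satisfies $Y_\Lambda=Y$.
- Suppose that $\mathcal R$ preserves $\Lambda$. Then every homomorphism $\pi:A^n\to A^m$ maps $\Lambda$-points to $\Lambda$-points. So $Y_\Lambda=Y$ implies $\pi(Y)_\Lambda=\pi(Y)$.

The following form of the Mordell–Lang property imposes no condition on the subvariety apart from its dimension.

**Proposition 2.5.** *Assume that $A$ is geometrically simple and that $\mathcal R$ is defined over $F$ and preserves $\Lambda$. Let $n$ be arbitrary, and let $Y\subset A^n_{\bar F}$ be irreducible and closed, of dimension $d\le k$. If $Y_\Lambda=Y$, then*
$$\dim\langle Y\rangle\le d(n_0-1)g.$$

*Proof.* We use induction on $d$, the case $d=0$ being trivial. Let $d\ge1$.

Put $\mathcal H=\operatorname{Hom}(A^n,A)\otimes\mathbb Q$. This is an $n$-dimensional left vector space over the division algebra $\mathcal R\otimes\mathbb Q$. For an irreducible closed $Y_1\subset Y$, let $\mathcal H(Y_1)$ be the subspace of elements that are constant on $Y_1$. Its codimension is $\dim\langle Y_1\rangle/g$. For a subspace $W\subset\mathcal H$, let $\pi_W:A^n\to A^{\dim W}$ be given by a basis of $W$ consisting of homomorphisms.

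**Step 1. Only finitely many subspaces $\mathcal H(Y_1)$ occur.** Intersect $Y$ with the coset of $\langle Y_1\rangle$ containing $Y_1$, and replace $Y_1$ by a component of the intersection containing it. This does not change $\langle Y_1\rangle$.

Now let $Y_2$ be irreducible and closed, with $Y_1\subsetneq Y_2\subset Y$. Then $\langle Y_2\rangle\supsetneq\langle Y_1\rangle$. Since $A$ is simple,
$$\dim\langle Y_2\rangle-\dim\langle Y_1\rangle\ge g>d\ge\dim Y_2-\dim Y_1.$$
So $Y_1$ is geodesic-optimal, and Lemma 2.3(iii) applies.

**Step 2. Contracting subspaces.** Call one of these finitely many subspaces $W$ *contracting* if $\dim\pi_W(Y)<d$.

Suppose that $\varphi\in\mathcal H$ is not generically finite on $Y$. Then $Y$ is covered by subvarieties $Y_1$ of positive dimension with $\varphi\in\mathcal H(Y_1)$. By Step 1, those with $\mathcal H(Y_1)=W$ have dense union for some $W$. This $W$ is contracting and contains $\varphi$.

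Every contracting $W$ contains $\mathcal H(Y)$. The induction hypothesis, applied to $\pi_W(Y)$, gives
$$\dim W/\mathcal H(Y)=\frac{\dim\langle\pi_W(Y)\rangle}g\le(d-1)(n_0-1).$$

**Step 3. Conclusion.** Suppose that $\dim\langle Y\rangle>d(n_0-1)g$. Then each contracting subspace has codimension at least $n_0$. A $\mathbb Q$-vector space is not a finite union of proper subspaces. Choosing basis vectors one at a time, we therefore find a subspace $W'$ of dimension $n_0$ that meets every contracting subspace in $0$.

Put $Y'=\pi_{W'}(Y)\subset A^{n_0}$. By Step 2, $Y'$ has dimension $d$, and every nonzero homomorphism $A^{n_0}\to A$ is generically finite on $Y'$. Every nonzero quotient of $A^{n_0}$ has dimension at least $g>d$ and admits a nonzero homomorphism to $A$. So Lemma 2.3(ii) gives $(Y')^{\rm unl}\ne Y'$.

On the other hand, Proposition 2.4 gives $Y'=Y'_\Lambda\subset(Y')^{\rm unl}$. This is a contradiction. $\square$

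*Proof of Theorem 1.2.* We show that $Z=X_\Lambda$ is finite. In case (a), Proposition 2.4 gives $X_\Lambda\subset X^{\rm unl}$, which is finite by Lemma 2.3(i). In case (b), a component of $X_\Lambda$ of positive dimension would contain a curve $C$. Proposition 2.5 would give $\dim\langle C\rangle\le k(n_0-1)g$, contrary to hypothesis. $\square$

The next lemma is essentially contained in [St, §3]. Recall that the points of an abelian variety over a non-archimedean local field form a profinite group, and so a $\hat{\mathbb Z}$-module.

**Lemma 2.6.** *Let $G$ be an abelian variety over a number field $L$. Let $c_1,\dots,c_t\in G(L)\otimes\hat{\mathbb Z}$, none of them in $G(L)_{\rm tors}$. There is a set of primes $w$ of positive density at which every $c_i$ has nonzero image in $G(L_w)$.*

*Proof.* Put $T=\prod_lT_l(G)$, $L_\infty=L(G_{\rm tors})$ and $\Gamma=\operatorname{Gal}(\bar L/L_\infty)$. The Kummer map embeds $G(L)\otimes\hat{\mathbb Z}$ in $H^1(L,T)$. The class of $c_i$ restricts to a continuous homomorphism $\psi_i:\Gamma\to T$.

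By a theorem of Serre [Wi, Théorème 3], the Galois image in $\operatorname{Aut}T$ contains the $e$-th powers of all homotheties in $\hat{\mathbb Z}^\times$, for some $e\ge1$. In particular it contains $\lambda=((1+l^2)^e)_l$. As $\lambda$ is central, $\lambda-1$ kills $H^1(L_\infty/L,T)$. So $\psi_i=0$ would imply $(\lambda-1)c_i=0$. This is impossible, since some $l$-component of $c_i$ has infinite order.

The group $T$ is torsion-free, so each $\ker\psi_i$ has infinite index and hence Haar measure zero. Choose $\sigma\in\Gamma$ outside all these kernels. Then choose $m$ with $\psi_i(\sigma)\notin mT$ for all $i$.

Let $w\nmid m$ be a prime of good reduction whose Frobenius in the finite extension $L([m]^{-1}G(L))/L$ is conjugate to $\sigma$. This Frobenius acts trivially on $G[m]$, and the Kummer cocycle of each $c_i$ modulo $m$ is nonzero on it. Thus $c_i\notin mG(L_w)$. Chebotarev's theorem completes the proof. $\square$

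*Proof of Theorem 1.1.* Only $(2)\Rightarrow(1)$ needs proof. By compactness, $(P_v)$ is the image of some $c\in\Lambda^n\otimes\hat{\mathbb Z}$. By Theorem 1.2, $P_v\in Z(F_v)$ for all $v\in\Sigma$.

Choose a finite extension $L/F$ with $Z(L)=Z(\bar F)$. The primes $w$ of $L$ above $\Sigma$ have density $1$. At each of them, one of the finitely many elements $c-z$, with $z\in Z(L)$, has zero image in $A^n(L_w)$. By Lemma 2.6, some $c-z$ lies in $A^n(L)_{\rm tors}$. Hence $c$ is a point $P\in A^n(L)$.

The finitely generated group $A^n(L)/\Lambda^n$ injects into its profinite completion, where $P$ has zero image. So $P\in\Lambda^n$. Finally $P=P_v$ for every $v\in\Sigma$, and therefore $P\in X(F)$. $\square$

In the next two corollaries take $k=1$, so that $\kappa=2r+1$. As in [St], adelic points are taken modulo connected components at the archimedean places.

**Corollary 2.7.** *Assume that $A(F)$ has rank at most $r$ and that the Tate–Shafarevich group of $A$ is finite. Let $X$ be a smooth projective geometrically irreducible curve over $F$ whose Jacobian maps onto $A^{n_0}$ over $F$. Then the Brauer–Manin set of $X$ equals $X(F)$.*

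*Proof.* Choose an $F$-rational divisor $\mathfrak d$ on $X$ of degree $e>0$. Compose $x\mapsto[ex-\mathfrak d]$ with the given surjection to obtain $f:X\to A^{n_0}$. Its image satisfies (a).

Let $(P_v)$ be a Brauer–Manin point of $X$. Then $(f(P_v))$ is a Brauer–Manin point of $A^{n_0}$. Since the Tate–Shafarevich group is finite, this point lies in the closure of $A(F)^{n_0}$ [St, §§6–7]. By Theorem 1.2, $P_v$ lies in the finite scheme $f^{-1}(Z)$ for every finite $v$.

A Brauer–Manin point of a curve of positive genus that lies in a fixed finite subscheme at a set of places of density $1$ is rational [St, Corollary 7.3 and Theorem 8.2]. This proves the corollary. $\square$

**Corollary 2.8.** *Let $C/F$ be a smooth projective geometrically irreducible curve whose Jacobian $A$ satisfies the assumptions of Corollary 2.7. Let $f:C\to\mathbb P^1$ be an $F$-morphism of degree $m>n_0$ with geometric monodromy group $S_m$. Let $X$ be its Galois closure, which parametrizes the ordered fibres of $f$. Then the Brauer–Manin set of $X$ equals $X(F)$.*

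*Proof.* Let $f_1,\dots,f_m:X\to C$ be the projections. Suppose that $\sum f_i^*\eta_i=0$ for regular differentials $\eta_i$ on $C$.

Apply the transposition $(i\,j)$ and subtract. With $\eta=\eta_i-\eta_j$ we get $f_i^*\eta=f_j^*\eta$. By symmetry all the $f_l^*\eta$ are equal. Their sum is the pull-back of a regular differential on $\mathbb P^1$, so $\eta=0$.

Thus all the $\eta_i$ are equal, and a relation with $\eta_m=0$ is trivial. Hence $\operatorname{Jac}X$ maps onto $A^{m-1}$, and Corollary 2.7 applies. $\square$

There is also a principle in which the conditions at different primes are imposed separately, as in Gajda's question.

**Corollary 2.9.** *Assume (b), or assume (a) together with the conditions on $A$ and $\Lambda$ in (b). For a set of primes $v$ of positive lower density, every point of $X(F_v)\cap\Lambda_v^n$ is algebraic and has a nonzero multiple in $\Lambda^n$. In particular, if $X(F_v)\cap\Lambda_v^n\ne\emptyset$ for almost all $v$, then some point of $X(\bar F)$ has a nonzero multiple in $\Lambda^n$.*

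*Proof.* Choose a finite extension $L/F$ with $Z(L)=Z(\bar F)$. Let $\Lambda'$ be the $\mathcal R$-module generated by $\Lambda$ and the coordinates of the points of $Z(L)$. Choose $P_1,\dots,P_s\in\Lambda$ forming a basis of $\Lambda\otimes\mathbb Q$ over $\mathcal R\otimes\mathbb Q$. Extend it by $Q_1,\dots,Q_t\in\Lambda'$ to a basis of $\Lambda'\otimes\mathbb Q$. Choose $a\ge1$ with
$$a\Lambda\subset\sum\mathcal RP_i,\qquad a\Lambda'\subset\sum\mathcal RP_i+\sum\mathcal RQ_i.$$

Let $Q$ be a coordinate of a point of $Z(L)$, with no nonzero multiple in $\Lambda$. Multiplying the expression for $aQ$ by a suitable $\beta\in\mathcal R$, we obtain
$$\beta aQ\in bQ_h+\sum_{i<h}\mathcal RQ_i+\sum\mathcal RP_i$$
for some $h\ge1$ and some nonzero integer $b$. Choose a prime $l$ dividing neither $a$ nor any of the finitely many $b$.

By [Bar, Theorem 5.1], the $l$-parts of the orders of the reductions of $\mathcal R$-independent points can be prescribed on a set of primes $w$ of positive density. Prescribe $1$ for each $P_i$ and $l^i$ for $Q_i$. At such a prime $w$, the reduction of $\Lambda$ has order prime to $l$, whereas the reduction of each $Q$ above has order divisible by $l$.

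So no such $Q$ lies in $\Lambda_v$, for $v$ below $w$. These $v$ have positive lower density, and Theorem 1.2 gives the result. $\square$

## 3. Remark on the hypotheses

The multiple in Corollary 2.9 cannot be removed, even for finite $X$. Take $\Lambda=\mathbb ZP$ with $P$ nontorsion, and put
$$X=(A[2]\setminus\{0\})\cup[2]^{-1}(P).$$
For odd $v$, the $2$-part of the procyclic group $\Lambda_v$ is finite. So $\Lambda_v$ contains either a point of order $2$ or a half of $P$. Yet $X\cap\Lambda$ is empty. Thus the simultaneous approximation in Theorem 1.1 is needed for the exact conclusion.

Inequality $(*)$ enters in two ways. The condition $g>\kappa$ makes the analytic subgroup thin enough for the auxiliary function to beat the bound of Lemma 2.2. The condition $n\ge n_0$ supplies enough points on that subgroup for the zero estimate. The argument therefore does not reach powers of elliptic curves, or a curve whose Jacobian has no repeated factor. In particular, it does not settle the adelic Mordell–Lang conjecture in general.
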